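\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\maxp}{\operatorname{maxp}}
\newcommand{\la}{\lambda}

\begin{document}
\title[A short proof of the Bessenrodt--Ono theorems]
{A short proof of the Bessenrodt--Ono theorems on partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof of the Bessenrodt--Ono inequality
$p(a)p(b)\geq p(a+b)$, including the case of equality, and of their description
of the unique maximum of the multiplicatively extended partition function.
The only numerical input is the list $p(1),\ldots,p(10)$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{sec:intro}

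A partition of a positive integer $n$ is a weakly decreasing sequence
$\la=(\la_1,\la_2,\ldots)$ of positive integers with sum $n$. We write $P(n)$
for the set of these partitions and $p(n)$ for their number.
Bessenrodt and Ono \cite{BO} discovered that
$$
p(a)p(b)>p(a+b)\qquad\text{whenever } a,b\geq 2 \text{ and } a+b\geq 10.
$$

Their proof combines Lehmer's analytic estimate for $p(n)$ with a computation
for the pairs that the estimate misses. Answering a question in \cite{BO},
Alanazi, Gagola and Munagi \cite{AGM} found a combinatorial proof. Their method,
which we describe following its adaptation in \cite[\S3]{CFT}, cuts a restricted
partition into two pieces of prescribed sizes, with several cases according to
how a part is divided. A further injection and two inductions then remove the
restrictions. Heim and Neuhauser \cite{HN1} gave an inductive proof based on the
divisor sum recurrence for $p(n)$, with a computer check for $a+b\leq 2184$.
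They also deduced the inequality from the log-concavity of $p(n)$ for $n>25$,
which is itself an analytic theorem \cite{HN2}.

The proof given here (see Theorem~\ref{thm:ineq}) rests on the bound
$$
p(a+b)\leq p(b+2)+\bigl(p(a)-2\bigr)\bigl(p(b+3)-p(b+2)\bigr),
$$
which holds without exception for $a\geq2$ and $b\geq1$. It comes from one greedy
rule for removing small parts, and it reduces the problem to the case $a=2$.
That case is settled by comparing two subsets of $P(b)$ that have one element in
common. No analytic estimate, induction on $a+b$, or machine computation is
needed.

The case $a=2$ alone also yields the main theorem of \cite{BO}. To state it, put
$$
p(\mu)=\prod_{j\geq1}p(\mu_j)
\qquad\text{and}\qquad
\maxp(n)=\max_{\mu\in P(n)}p(\mu).
$$

\begin{theorem}[Bessenrodt--Ono]\label{thm:max}
Suppose that $n\geq4$ and $n\neq7$. Exactly one $\mu\in P(n)$ satisfies
$p(\mu)=\maxp(n)$. This partition and its value are as follows, where the string
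of $4$'s may be empty:
$$
\begin{array}{c|l|l}
n \bmod 4 & \mu & \maxp(n)\\ \hline
\rule{0pt}{14pt}
0 & (4,\ldots,4) & 5^{n/4}\\
1 & (5,4,\ldots,4) & 7\cdot 5^{(n-5)/4}\\
2 & (6,4,\ldots,4) & 11\cdot 5^{(n-6)/4}\\
3 & (6,5,4,\ldots,4) & 11\cdot7\cdot 5^{(n-11)/4}
\end{array}
$$
\end{theorem}

The earlier work closest to ours is \cite{AGM}. Passing to partitions without
$1$'s, splitting a partition according to its partial sums, and recording a part
as a string of $1$'s are all devices of that method (see also \cite{CFT,G}).
The simplification lies in the stopping rule of Lemma~\ref{lem:reduce} and the
choice of the two subsets in Lemma~\ref{lem:two}. No result of the cited papers
is used in the proofs.

\section{A combinatorial result on the partition function}\label{sec:ineq}

In this section we prove the inequality in its precise form
\cite[Theorem~2.1]{BO}.

\begin{theorem}[Bessenrodt--Ono]\label{thm:ineq}
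Let $a,b\geq2$ be integers with $a+b\geq9$. Then
$$
p(a)p(b)\geq p(a+b),
$$
and the two sides agree exactly when $\{a,b\}=\{2,7\}$.
\end{theorem}

Let $Q(n)$ be the set of partitions of $n$ with no part equal to $1$, and let
$q(n)=|Q(n)|$. Deleting a $1$ from each of the other partitions of $n$ shows that
$q(n)=p(n)-p(n-1)$. Table~\ref{tab:p} contains all the values we need.

\begin{table}[h]
\caption{\label{tab:p}Values of $p(n)$ and $q(n)$}
\begin{tabular}{|c|cccccccccc|}
\hline
$n$    & 1&2&3&4&5&6&7&8&9&10\\ \hline
$p(n)$ & 1&2&3&5&7&11&15&22&30&42\\
$q(n)$ & 0&1&1&2&2&4&4&7&8&12\\ \hline
\end{tabular}
\end{table}

We use two lemmas. The first treats $a=2$, and the second reduces the general
case to it.

\begin{lemma}\label{lem:two}
For $b\geq6$ we have $p(b+2)\leq 2p(b)$, with strict inequality for $b\geq8$.
\end{lemma}

\begin{proof}
Table~\ref{tab:p} shows equality for $b=6,7$, so let $b\geq8$. Write $m(\nu)$ for
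the number of $1$'s in a partition $\nu$, and set
\begin{align*}
A&=\{\nu\in P(b) : \text{every part of $\nu$ is at most } m(\nu)+1\},\\
B&=\{\nu\in P(b) : \text{every part of $\nu$ other than $1$ is at least }
m(\nu)+2\}.
\end{align*}
Replacing a largest part $k$ by $k-1$ ones maps $Q(b+1)$ into $A$. Replacing a
smallest part $k$ by $k-2$ ones maps $Q(b+2)$ into $B$. Both maps are injective,
because the number of $1$'s in the image determines $k$.

The only partition in $A\cap B$ is $(1,\ldots,1)$, while $(b-3,2,1)$ and
$(b-4,2,1,1)$ lie in neither set. Hence
\[
p(b+2)-p(b)=q(b+1)+q(b+2)\leq |A|+|B|=|A\cup B|+1\leq p(b)-1. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reduce}
For $a\geq2$ and $b\geq1$ we have
$$
p(a+b)\leq p(b+2)+\bigl(p(a)-2\bigr)\,q(b+3).
$$
\end{lemma}

\begin{proof}
For $c\geq1$, let $r(c)$ count the partitions of $b+c$ whose parts all exceed
$c/2$. Thus
$$
r(1)=p(b+1),\qquad r(2)=q(b+2),\qquad r(3)=q(b+3).
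$$
Adding $1$ to the first part shows that $r(2)\leq r(3)$. Also $r(c+2)\leq r(c)$:
subtract $1$ from each of the last two parts, or $2$ from the only part if there
is just one. This preserves the number and the order of the parts, so it is
injective. Therefore
\begin{equation}\label{eq:r}
r(c)\leq q(b+3)\qquad\text{for all } c\geq2.
\end{equation}

Now take $\la\in P(a+b)$, start with $c=a$, and repeat the following step for as
long as it applies:
\begin{quote}
\emph{If the smallest remaining part $s$ of $\la$ is at most $c/2$, remove it and
replace $c$ by $c-s$.}
\end{quote}
At every stage $c\geq1$, the removed parts have sum $a-c$, and the remaining
parts have sum $b+c$. Moreover, no removed part exceeds the current value of $c$,
because the parts are removed in weakly increasing order and $c-s\geq s$ at each
step.

When the process stops, the removed parts together with one new part $c$
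therefore form a partition $\mu\in P(a)$ with $\mu_1=c$. The remaining parts form
a partition $\rho$ counted by $r(\mu_1)$. We recover $\la$ by adjoining
$\mu_2,\mu_3,\ldots$ to $\rho$, and so
$$
p(a+b)\leq\sum_{\mu\in P(a)}r(\mu_1).
$$
The terms for $\mu=(1,\ldots,1)$ and $\mu=(2,1,\ldots,1)$ add up to
$p(b+1)+q(b+2)=p(b+2)$. By \eqref{eq:r}, each of the other $p(a)-2$ terms is at
most $q(b+3)$.
\end{proof}

\begin{remark}
For example, let $a=8$, $b=4$ and $\la=(6,3,2,1)$. We remove $1$ and then $2$, so
that $c$ takes the values $8,7,5$. The process stops because $3>5/2$, giving
$\mu=(5,2,1)$ and $\rho=(6,3)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
By symmetry let $a\leq b$, so that $b\geq5$. If $b=5$, then $a$ is $4$ or $5$,
and the claim reads $35>30$ or $49>42$.

Now let $b\geq6$. Then $q(b+3)<p(b)$. For $b=6,7$ this is seen in
Table~\ref{tab:p}. For $b\geq8$, inject $Q(b+3)$ into $Q(b+1)\cup Q(b+2)$ by
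deleting the last part if it is $2$ and lowering it by $1$ otherwise. Together
with Lemma~\ref{lem:two}, this gives
$$
q(b+3)\leq q(b+1)+q(b+2)=p(b+2)-p(b)<p(b).
$$
Finally, Lemma~\ref{lem:reduce} can be written as
$$
p(a)p(b)-p(a+b)\geq
\bigl(2p(b)-p(b+2)\bigr)+\bigl(p(a)-2\bigr)\bigl(p(b)-q(b+3)\bigr).
$$
Both summands on the right are nonnegative. The first is positive if $b\geq8$,
and the second is positive if $a\geq3$. Since $a+b\geq9$, the only pair left is
$(a,b)=(2,7)$, where $p(2)p(7)=30=p(9)$.
\end{proof}

\section{The maximum property}\label{sec:max}

Of the preceding results, only Lemma~\ref{lem:two} is needed here. We compare
every part with the best one, which is $4$. This is the familiar device for
maximizing the product of the parts of a partition, where the best part is $3$.
The exchange $(6,6)\to(4,4,4)$ at the end is taken from \cite{BO}.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
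Give a part $k$ the weight $w(k)=p(k)^4/5^k$. For $\mu\in P(n)$ we have
$$
w(\mu):=\prod_{j\geq1}w(\mu_j)=p(\mu)^4/5^n,
$$
so $p$ and $w$ are maximized by the same partitions of $n$. The first seven
weights are listed in Table~\ref{tab:w}.

\begin{table}[h]
\caption{\label{tab:w}Exact values of $w(k)$}
\begin{tabular}{|c|ccccccc|}
\hline
$k$    & 1&2&3&4&5&6&7\\ \hline
$w(k)$ & 0.2&0.64&0.648&1&0.76832&0.937024&0.648\\ \hline
\end{tabular}
\end{table}

Lemma~\ref{lem:two} gives $w(k+2)\leq 0.64\,w(k)$ for $k\geq6$, and hence
$w(k)\leq0.64$ for all $k\geq8$. Thus no weight exceeds $1$, and
\begin{equation}\label{eq:w}
w(k)<\tfrac23\quad\text{for } k\notin\{4,5,6\},
\qquad
w(5)^2<\tfrac23<w(5)w(6).
\end{equation}

The subsets of $\{5,6\}$ have sums $0,5,6,11$, one in each class modulo $4$.
As $n\geq4$ and $n\neq7$, exactly one partition $\mu^*$ of $n$ consists of $4$'s,
at most one $5$ and at most one $6$. It is the partition in the statement, and
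$w(\mu^*)\geq w(5)w(6)>2/3$.

Let $\mu\in P(n)$ be any maximizer, so that $w(\mu)>2/3$. By \eqref{eq:w}, all
its parts lie in $\{4,5,6\}$ and at most one of them is $5$. At most one of them
is $6$, since $p(6)^2=121<125=p(4)^3$. Therefore $\mu=\mu^*$, and evaluating
$p(\mu^*)$ gives the formulas for $\maxp(n)$.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{lem:two} also explains the exceptional pairs with $a=2$.
For every $b\geq1$, its two maps are bijections onto $A$ and $B$. Their inverses
delete the $1$'s of $\nu$ and insert a part $m(\nu)+1$ or $m(\nu)+2$,
respectively. Consequently
$$
p(2)p(b)-p(b+2)=N(b)-1,
$$
where $N(b)$ counts the $\nu\in P(b)$ that have parts $u,v$ with
$2\leq u\leq m(\nu)+1<v$. The only such partitions of size at most $7$ are
$(3,2,1)$ and $(4,2,1)$. So the inequality for $a=2$ fails by exactly $1$ when
$b\leq5$, and is an equality when $b=6$ or $7$.

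\medskip

Lemma~\ref{lem:reduce} is an equality for $a=2$ and $a=3$, whatever the value of
$b$. In particular, its factor $q(b+3)$ cannot be replaced by a smaller function
of $b$.

\end{document}
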